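\documentclass{amsart}

\usepackage{enumerate,mathrsfs,fullpage,amssymb}

\numberwithin{equation}{section}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{example}[prop]{Example}

\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}

\newcommand{\A}{\mathscr{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathcal{N}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Norm}[1]{\left\Vert #1 \right\Vert}
\renewcommand{\subset}{\subseteq}
\DeclareMathOperator{\ran}{ran}

\title{Row duality for frames generated by locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

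\begin{document}

\begin{abstract}
Iverson proved that a family of vectors generates a frame under a compact group if and only if, for each irreducible representation $\pi$, the rows of its matrix of $\pi$-components form a Riesz sequence, with matching bounds. We determine how far this duality extends. For a square integrable representation of any second countable locally compact group, it holds in a given direct integral of irreducibles exactly when the diagonal algebra is a Cartan subalgebra of the commutant. Consequently it holds, in a suitable decomposition, for all amenable groups and all almost connected groups, with no type I or unimodularity hypothesis. For nonabelian free groups it fails in every decomposition. Finally, we prove that for every group there is an irreducible decomposition in which duality is restored, with the exact bounds, by adjoining further rows.
\end{abstract}

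\maketitle

Let $\rho$ be a unitary representation of a locally compact group $G$. Our subject is a question raised by Iverson in \cite{I}:
\begin{center}
(1) Which families $\A=\{f_j\}_{j\in I}$ have an orbit $\{\rho(t)f_j\}_{t\in G,\,j\in I}$ that is a frame?
\end{center}
For compact $G$, the answer is \cite[Theorem 6.1]{I}. Write $\rho$ as a direct sum of irreducibles. For each $\pi\in\hat G$, form a matrix with one column for each generator and one row for each summand equivalent to $\pi$, and fill it with the components of the generators. The orbit is a frame with bounds $A,B$ exactly when the rows of each matrix are a Riesz sequence with bounds $d_\pi A,d_\pi B$, where $d_\pi=\dim\pi$.

Representations of noncompact groups decompose as direct integrals of irreducibles, so the same matrices can be written down for them. This leads to a second question:
\begin{center}
(2) For which groups, representations, and decompositions do the rows detect frames?
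\end{center}
One might expect the answer to stop at type I. Past that point, irreducible decompositions are not unique, and equivalent components cannot in general be grouped together in a measurable way. It turns out that no such grouping is needed. The rows detect frames exactly when the diagonal algebra of the decomposition is a Cartan subalgebra of $\rho(G)'$. This happens for many representations of types II and III, and it can be arranged whenever $G$ is amenable or almost connected. It can never be arranged for a nonabelian free group. The reason is that some rows are missing, and supplying them answers (1) for every second countable group.

Section \ref{sec:rows} contains the statements, several special cases, and a comparison with earlier work. In Section \ref{sec:DM} we construct the operators that replace the numbers $d_\pi$. Section \ref{sec:norm} relates equivalent components to the normalizer of the diagonal algebra. Section \ref{sec:dual} proves a frame criterion for all invariant subspaces in terms of range functions, and deduces the answer to (2). Section \ref{sec:groups} constructs the decompositions to which these results apply.

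\medskip

\section{Frames and their rows} \label{sec:rows}

Throughout, $G$ is a second countable locally compact group with left Haar measure $dt$ and modular function $\Delta$, so that $\int F(th)\,dt=\Delta(h)^{-1}\int F(t)\,dt$. Its identity component is $G^0$, and its left regular representation is $\lambda$. We fix a unitary representation $\rho$ on a separable Hilbert space $\H_\rho\neq\{0\}$, and write $\N=\rho(G)'$. Our references for direct integrals and modular theory are \cite{D2,T1,T2}.

For a countable family $\A=\{f_j\}_{j\in I}\subset\H_\rho$, let $E(\A)=\{\rho(t)f_j\}_{t\in G,\,j\in I}$ and
\[ s_\A(g)=\sum_{j\in I}\int_G|\langle g,\rho(t)f_j\rangle|^2\,dt\in[0,\infty] \qquad (g\in\H_\rho). \]
The orbit $E(\A)$ is a \emph{frame} with bounds $0<A\leq B<\infty$ if $A\Norm{g}^2\leq s_\A(g)\leq B\Norm{g}^2$ for all $g$. It is \emph{Parseval} if $A=B=1$. Whenever the upper inequality holds, $s_\A(g)=\langle S_\A g,g\rangle$ for a positive operator $S_\A\in\N$, the \emph{frame operator}. A vector $f$ is \emph{Bessel} if this is the case for $\A=\{f\}$, and then we write $S_f$ for the frame operator. Directly from the definition,
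\begin{equation}\label{eq:cov}
s_{a\A}(g)=s_\A(a^*g), \qquad s_{\rho(h)\A}(g)=\Delta(h)^{-1}s_\A(g) \qquad (a\in\N,\ h\in G).
\end{equation}

We call $\rho$ \emph{square integrable} if it satisfies the conditions of the following standard lemma. For all other representations, question (1) is vacuous.

\begin{lemma}\label{lem:sq}
The following are equivalent.
\begin{enumerate}[(i)]
\item Some countable family generates a frame.
\item $\rho$ is contained in a countable multiple of $\lambda$.
\item The Bessel vectors are dense.
\item Some countable family generates a Parseval frame.
\end{enumerate}
\end{lemma}

\begin{proof}
The polar part of the analysis operator of a frame gives (i)$\implies$(ii). Functions in $C_c(G)$ are Bessel vectors for $\lambda$, and projecting finite direct sums of them onto $\H_\rho$ gives (ii)$\implies$(iii). Assume (iii), and let $\A$ be a maximal set of nonzero Bessel vectors with $T:=1-\sum_{f\in\A}S_f\geq0$. It is countable, because $\N$ has a faithful normal state. If $T\neq0$, there is a Bessel vector $f$ with $T^{1/2}f\neq0$, and by \eqref{eq:cov} a small multiple of $T^{1/2}f$ can be added to $\A$. Hence $T=0$, which is (iv). Finally, (iv)$\implies$(i) is trivial.
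\end{proof}

An \emph{irreducible decomposition} of $\rho$ is a realization
\begin{equation}\label{eq:dec}
\rho=\int_X^\oplus\pi_x\,d\mu(x), \qquad \H_\rho=\int_X^\oplus\H_x\,d\mu(x),
\end{equation}
where $(X,\mu)$ is a standard $\sigma$-finite measure space and each $\pi_x$ is irreducible. Its \emph{diagonal algebra} $\D=L^\infty(X,\mu)$ is maximal abelian in $\N$, and every maximal abelian $*$-subalgebra of $\N$ arises in this way. By an \emph{expectation} we always mean a faithful normal conditional expectation. A maximal abelian subalgebra $\D$ is a \emph{Cartan subalgebra} if there is an expectation $\N\to\D$ and the unitaries $u\in\N$ with $u\D u^*=\D$ generate $\N$ \cite{FM}.

As in the work of Duflo and Moore \cite{DM}, the scalars $d_\pi^{-1/2}$ have to be replaced by operators.

\begin{defn}\label{def:rows}
A \emph{Duflo--Moore field} for \eqref{eq:dec} is a measurable field of positive, injective, self-adjoint operators $C_x$ on $\H_x$ such that, for a.e.\ $x$,
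\begin{equation}\label{eq:semi}
\pi_x(t)^*C_x\pi_x(t)=\Delta(t)^{-1/2}C_x \qquad (t\in G).
\end{equation}
Given such a field, a family $\A=\{f_j\}_{j\in I}$ \emph{has Riesz rows with bounds $A,B$} if there is a conull set $X_0\subset X$ with the following property. For every $\pi\in\hat G$, the entries of the matrix
\[ \A(\pi)=\big(C_xf_j(x)\big)_{x\in X_0,\ \pi_x\cong\pi;\ \ j\in I} \]
are defined, and its rows $r_x$ lie in $\H_\pi^{\oplus I}$ and satisfy
\[ A\sum_x|c_x|^2\leq\Big\Vert\sum_xc_xr_x\Big\Vert^2\leq B\sum_x|c_x|^2 \]
for all finitely supported scalars $(c_x)$.
\end{defn}

Here each $\H_x$ with $\pi_x\cong\pi$ is identified with $\H_\pi$ by a unitary intertwiner. The intertwiner is unique up to a phase, and phases do not affect Riesz bounds, so the choices are immaterial and need not be measurable.

Two solutions $C_x,C_x'$ of \eqref{eq:semi} are proportional. Indeed, for $s\in\R$ the unitary $(C_x')^{is}C_x^{-is}$ commutes with $\pi_x$, so it is a scalar, and these scalars form a continuous character of $\R$. In particular, when $G$ is unimodular, a Duflo--Moore field is just a positive measurable function on $X$.

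Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\rho$ be square integrable, with an irreducible decomposition \eqref{eq:dec}. The following are equivalent.
\begin{enumerate}[(i)]
\item $\D$ is a Cartan subalgebra of $\rho(G)'$.
\item There is a Duflo--Moore field such that, for every countable $\A\subset\H_\rho$ and all $0<A\leq B<\infty$,
\[ E(\A)\text{ is a frame with bounds }A,B \iff \A\text{ has Riesz rows with bounds }A,B. \]
\item There is a Duflo--Moore field such that, for every countable $\A\subset\H_\rho$, the orbit $E(\A)$ is a frame if and only if $\A$ has Riesz rows with some bounds.
\end{enumerate}
The field in (ii) is unique up to null sets, and it is the one constructed in Proposition \ref{prop:DM}.
\end{theorem}

We say that a decomposition \emph{has row duality} when these conditions hold.

\begin{theorem}\label{thm:groups}
Let $\rho$ be square integrable.
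\begin{enumerate}[(i)]
\item If $G/G^0$ is amenable, or more generally if $\rho(G)''$ is injective, then some irreducible decomposition of $\rho$ has row duality. This covers all amenable groups, all almost connected groups, and all groups of type I.
\item If $G$ is a nontrivial hyperbolic group whose nontrivial conjugacy classes are infinite, then no irreducible decomposition of $\rho$ has row duality. This covers $PSL_2(\Z)$ and the free groups $\mathbb{F}_n$, $2\leq n<\infty$.
\end{enumerate}
\end{theorem}

Part (ii) rules out a word-for-word extension of Iverson's theorem to all groups. The next theorem is the corrected statement, and it has no hypothesis on the structure of $G$.

\begin{theorem}\label{thm:all}
Let $G$ be any second countable locally compact group, and let $\rho$ be square integrable. There are an irreducible decomposition \eqref{eq:dec}, a Duflo--Moore field, and countably many operators $b_l\in\rho(G)'$ and Borel sets $Y_l\subset X$ with the following properties. Each class $[x]=\{y\in X:\pi_y\cong\pi_x\}$ is countable, and for every countable $\A\subset\H_\rho$ and all $0<A\leq B<\infty$, these statements are equivalent:
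\begin{enumerate}[(i)]
\item $E(\A)$ is a frame with bounds $A,B$.
\item For a.e.\ $x$, the rows
\[ \big(C_yf_j(y)\big)_{j\in I}\quad(y\in[x]) \qquad\text{and}\qquad \big(C_x(b_lf_j)(x)\big)_{j\in I}\quad(l\text{ such that }x\in Y_l) \]
are defined, lie in $\H_x^{\oplus I}$, and together form a Riesz sequence with bounds $A,B$.
\end{enumerate}
\end{theorem}

\begin{example}
We spell out Theorem \ref{thm:main} in four settings.

\smallskip

(1) Let $G$ be compact with Haar measure of mass one, and let $\mu$ be counting measure. Every vector is Bessel, and $\D$ is the diagonal of $\N=\bigoplus_\pi B(\ell^2_{m_\pi})$, where $m_\pi$ is the multiplicity of $\pi$. This is a Cartan subalgebra. The Schur orthogonality relations give $C_x=d_{\pi_x}^{-1/2}$, and we recover \cite[Theorem 6.1]{I}. That theorem in turn contains the criterion of Vale and Waldron \cite{VW} for tight frames.

\smallskip

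(2) Let $G$ be of type I, and let $\rho=\int_{\hat G}^\oplus\pi^{\oplus m_\pi}\,d\nu(\pi)$ be square integrable. Take $X=\{(\pi,k):1\leq k\leq m_\pi\}$. Again $\D$ is Cartan, and the criterion is that the $m_\pi$ rows of $\A(\pi)$ be a Riesz sequence with bounds $A,B$ for $\nu$-a.e.\ $\pi$. For one generator and $A=B=1$, this is the admissibility criterion of F\"uhr \cite[Chapter 4]{F2}.

\smallskip

(3) Let $\alpha,\beta>0$ with $\alpha\beta$ irrational. Translations by $\alpha\Z$, modulations by $\beta\Z$, and scalars of modulus one form a group acting on $L^2(\R)$; give the scalars mass one. The commutant is a factor of type II$_1$. The decomposition $L^2(\R)=\int_{[0,\alpha)}^\oplus\ell^2(x+\alpha\Z)\,dx$ is irreducible and Cartan, with $\pi_x\cong\pi_y$ if and only if $y-x\in\alpha\Z+\beta^{-1}\Z$. The rows for a window $f$ are
\[ \big(\beta^{-1/2}f(x+k/\beta+n\alpha)\big)_{n\in\Z} \qquad (k\in\Z), \]
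and we recover the matrix criterion of Ron and Shen \cite{RS} for Gabor frames.

\smallskip

(4) Let $H\subset GL_n(\R)$ be a countable subgroup with the discrete topology, and let $G=\R^n\rtimes H$, with Haar measure $|\det h|^{-1}db$ on the coset of $h$. Then $\lambda\cong\int^\oplus\pi_x\,dx$, where $x$ runs over the row vectors with trivial stabilizer in $H$, and
\[ [\pi_x(b,h)v](k)=e^{-2\pi i\,xk^{-1}b}\,v(h^{-1}k) \qquad (v\in\ell^2(H)). \]
The diagonal algebra is the usual Cartan subalgebra of $L^\infty(\R^n)\rtimes H$, and $C_x$ multiplies by $|\det k|^{1/2}$. The rows at $x$ are
\[ \big(|\det hk|^{1/2}\,[f_j(xk)](hk)\big)_{h\in H,\,j\in I} \qquad (k\in H). \]
For $n=1$ and $H=\mathbb{Q}^\times$, the commutant is a factor of type III.
\end{example}

Several authors have treated question (1) for noncompact groups. Besides the type I theory of \cite{F2}, there are the results of Bownik and Iverson \cite{BI} for abelian groups, and those of Barbieri, Hern\'andez, and Paternostro \cite{BHP} for discrete groups, which are phrased in the group von Neumann algebra. F\"uhr \cite{F1} describes Parseval generators for unimodular groups through the trace on $\rho(G)'$, and G\'omez-Cubillo and Wickramasekara \cite{GW} describe them for general groups through Hilbert algebras. Dutkay, Han, and Larson \cite{DHL} prove a duality between frames and Riesz sequences for certain commuting pairs of representations of countable groups. The idea of testing a frame against the commutant is present in \cite{DHL,F1}, and we use it too. As far as we know, a criterion in terms of irreducible components was available outside type I only in concrete models such as (3), and neither the Cartan condition nor the obstruction in Theorem \ref{thm:groups}(ii) had been observed.

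\begin{rem}
In Theorem \ref{thm:groups}(i), the decomposition has to be chosen with care. If $G$ is a countably infinite amenable group with infinite nontrivial conjugacy classes, then $\lambda(G)'$ is the hyperfinite II$_1$ factor \cite{C2}, which has maximal abelian subalgebras that are not Cartan \cite{D1}. We also do not give a group-theoretic list of the groups whose regular representation has a decomposition with row duality. By Theorem \ref{thm:main}, that is the same problem as deciding which group von Neumann algebras have a Cartan subalgebra.
\end{rem}

\medskip

\section{The Duflo--Moore field of a decomposition} \label{sec:DM}

In Sections \ref{sec:DM}--\ref{sec:dual}, $\rho$ is square integrable and \eqref{eq:dec} is fixed. We adopt the convention that $\Norm{Cv}=\infty$ when $v$ is outside the domain of $C$.

Let $\A$ be any countable family. By Fatou's lemma, $s_\A$ is a lower semicontinuous quadratic form. It is therefore the closed form of a positive self-adjoint operator $S$ on the closure $p\H_\rho$ of its domain. Since $s_\A$ is invariant under $\rho(G)$, the operators $S_n=\min(S,n)p+n(1-p)$ belong to $\N$. They increase with $n$, and
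\begin{equation}\label{eq:trunc}
s_\A(g)=\sup_n\langle S_ng,g\rangle \qquad (g\in\H_\rho).
\end{equation}
We call them the \emph{truncated frame operators} of $\A$. If $S_\A$ exists, then $S_n=S_\A$ for large $n$.

\begin{prop}\label{prop:DM}
Suppose there is an expectation $\E\colon\N\to\D$. Then there is a Duflo--Moore field such that, for every countable family $\A=\{f_j\}_{j\in I}$ with truncated frame operators $S_n$, and every $a\in\N$,
\begin{equation}\label{eq:key}
\sum_{j\in I}\Norm{C_x(af_j)(x)}^2=\sup_n\E(aS_na^*)(x) \qquad\text{for a.e.\ }x.
\end{equation}
\end{prop}

The construction is an instance of the spatial derivative of Connes \cite{C3}. It is short enough to carry out directly.

\begin{proof}
The weight $\psi(T)=\int_X\E(T)\,d\mu$ on $\N$ is a countable sum of positive normal functionals, so $\psi(T)=\sum_k\langle Tg_k,g_k\rangle$ for some vectors $g_k$ and all $T\geq0$ in $\N$. Define
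\[ q(f)=\sum_k\int_G|\langle g_k,\rho(t)f\rangle|^2\,dt \qquad (f\in\H_\rho). \]
This is a lower semicontinuous quadratic form. By \eqref{eq:cov}, \eqref{eq:trunc}, and monotone convergence,
\begin{equation}\label{eq:q}
\sum_{j\in I}q(af_j)=\sum_ks_\A(a^*g_k)=\sup_n\psi(aS_na^*).
\end{equation}
Apply this to families with one element. If $f$ is Bessel and $\mu(Y)<\infty$, then $q(1_Yf)\leq\Norm{S_f}\mu(Y)$, so $q$ is densely defined. If $q(f)=0$, then $s_{\{f\}}=0$ because $\psi$ is faithful, so $f=0$. Hence $q(f)=\Norm{Cf}^2$ for a unique positive, injective, self-adjoint operator $C$.

By \eqref{eq:q}, $q(uf)=q(f)$ for all unitaries $u\in\D$. Thus $C$ commutes with $\D$, and $C=\int^\oplus C_x\,d\mu(x)$ with
\[ q(f)=\int_X\Norm{C_xf(x)}^2\,d\mu(x) \qquad (f\in\H_\rho). \]
By \eqref{eq:cov}, $\rho(t)^*C\rho(t)=\Delta(t)^{-1/2}C$. So for a.e.\ $x$, \eqref{eq:semi} holds for all $t$ in a countable dense subset of $G$. Written in terms of the unitaries $C_x^{is}$, the relation extends to all of $G$ by continuity. Finally, replacing $a$ by $1_Ya$ in \eqref{eq:q} shows that the two sides of \eqref{eq:key} have the same integral over every Borel set $Y$.
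\end{proof}

There is a converse: an expectation exists as soon as one Parseval family has rows of finite length. Here and later we use Takesaki's theorem \cite[Theorem IX.4.2]{T2}. It says that if a faithful normal semifinite weight is semifinite on a von Neumann subalgebra, and its modular group leaves that subalgebra invariant, then there is an expectation onto the subalgebra preserving the weight.

\begin{lemma}\label{lem:exp}
Let $(C_x)$ be a Duflo--Moore field, and let $\{f_j\}_{j\in I}$ generate a Parseval frame. If $\sum_j\Norm{C_xf_j(x)}^2<\infty$ for a.e.\ $x$, then there is an expectation $\N\to\D$.
\end{lemma}

\begin{proof}
We use the following theorem of Connes (\cite{C3}; see also \cite[\S IX.3]{T2}). Let $\varphi$ be a faithful normal semifinite weight on $\N'$, and let $T$ be a positive, injective, self-adjoint operator with $T^{is}mT^{-is}=\sigma^\varphi_{-s}(m)$ for all $m\in\N'$ and $s\in\R$. Then $T=d\psi/d\varphi$ for a faithful normal semifinite weight $\psi$ on $\N$. In particular, $\sigma_s^\psi(a)=T^{is}aT^{-is}$ for $a\in\N$, and $\Vert T^{1/2}f\Vert^2=\psi(R_fR_f^*)$ for every $\varphi$-bounded vector $f$. Here $R_f$ is the bounded extension of $m\mapsto mf$ to the GNS space of $\varphi$.

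By Lemma \ref{lem:sq}, $\N'=\rho(G)''$ is a direct summand of $\lambda(G)''$. Let $\varphi$ be the restriction of the Plancherel weight \cite[\S VII.3]{T2}. Then $\sigma_s^\varphi(\rho(t))=\Delta(t)^{is}\rho(t)$, the $\varphi$-bounded vectors are the Bessel vectors, and $R_f$ is the synthesis operator, so that $R_fR_f^*=S_f$. By \eqref{eq:semi}, the theorem applies to $T=\int^\oplus C_x^2\,d\mu(x)$. The modular group of the resulting weight $\psi$ fixes $\D$ pointwise. Moreover, $1_Y=\sum_jS_{1_Yf_j}$ for each Borel set $Y$, so
\[ \psi(1_Y)=\int_Y\sum_{j\in I}\Norm{C_xf_j(x)}^2\,d\mu(x). \]
Hence $\psi$ is semifinite on $\D$, and Takesaki's theorem applies.
\end{proof}

\medskip

\section{Equivalent components and the normalizer} \label{sec:norm}

In this section we assume there is an expectation $\E\colon\N\to\D$, and $(C_x)$ is the field from Proposition \ref{prop:DM}.

The expectation is unique. Indeed, by the Markov--Kakutani theorem, the weakly closed convex hull of $\{uau^*:u\in\D\text{ unitary}\}$ contains an element of $\D'\cap\N=\D$, and every expectation must send $a$ to that element. Consequently,
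\begin{equation}\label{eq:equiv}
\E(uau^*)=u\E(a)u^* \qquad (a\in\N)
\end{equation}
for every unitary $u\in\N$ normalizing $\D$. Let $\P$ be the von Neumann algebra generated by these unitaries. Thus $\D$ is Cartan if and only if $\P=\N$.

Fix a strictly positive function $w$ on $X$ with integral one, and put
\[ \omega(a)=\int_X\E(a)\,w\,d\mu, \qquad \Norm{a}_\omega=\omega(aa^*)^{1/2} \qquad (a\in\N). \]
Then $\omega$ is a faithful normal state whose centralizer contains $\D$. Its modular group fixes $\D$ pointwise, and so leaves $\P$ invariant. Takesaki's theorem gives an expectation $\E_\P\colon\N\to\P$, and $\E=\E\circ\E_\P$ by uniqueness. We also fix an injective Borel function $d\colon X\to[0,1]$, viewed as an element of $\D$.

The relation $\pi_x\cong\pi_y$ on $X$ was introduced by Takesaki \cite{T0}. For maximal abelian subalgebras of finite von Neumann algebras, Brothier \cite{Br} identified it with the orbit relation of the normalizer. We need this identification without finiteness, so we include a proof.

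\begin{lemma}\label{lem:classes}
There are a conull Borel set $X_1\subset X$ and a countable group $\{\theta_0,\theta_1,\dotsc\}$ of nonsingular Borel automorphisms of $X_1$ whose orbits are the sets $[x]=\{y\in X_1:\pi_y\cong\pi_x\}$.
\end{lemma}

\begin{proof}
Let $\N$ act on $\H_\rho\otimes\ell^2=\int^\oplus\H_x\otimes\ell^2\,d\mu(x)$ through the first factor, and choose $\xi$ in this space with $\omega(a)=\langle a\xi,\xi\rangle$. Then $\xi(x)\neq0$ a.e. Define $R(a\xi)=ad\xi$ for $a\in\N$, and let $R=0$ on $(\N\xi)^\perp$. Since $\omega(da^*ad)\leq\omega(a^*a)$ and $\omega(b^*ad)=\omega(db^*a)$, this defines a self-adjoint contraction. It commutes with $\N\otimes1$, and $R\xi=d\xi$.

By the Kaplansky density theorem, $R$ is the strong limit of a bounded sequence of finite sums $R_n=\sum_l\rho(t_{n,l})\otimes m_{n,l}$ with $m_{n,l}\in B(\ell^2)$. Pass to a subsequence for which the fibers $\sum_l\pi_x(t_{n,l})\otimes m_{n,l}$ converge strongly to $R(x)$ for a.e.\ $x$ \cite[Part II, Chapter 2]{D2}. Discard a null set, so that this convergence holds everywhere, $R(x)$ is self-adjoint, and $\xi(x)$ is an eigenvector of $R(x)$ with eigenvalue $d(x)$. If $\pi_y\cong\pi_x$, then $R(y)$ and $R(x)$ are unitarily equivalent, so $d(y)$ is an eigenvalue of $R(x)$. There are only countably many eigenvalues, and $d$ is injective. Hence every equivalence class is countable.

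After discarding another null set, choose a Borel field of unit vectors, and let $\phi_x$ be the corresponding pure states of the unitization of $C^*(G)$. By \cite{GK}, $\pi_x\cong\pi_y$ if and only if $\Norm{\phi_x-\phi_y(u\,\cdot\,u^*)}<2$ for some $u$ in a fixed countable dense set of unitaries. So the relation is Borel. Every Borel equivalence relation with countable classes on a standard space is the orbit relation of a countable group $\{\gamma_n\}$ of Borel automorphisms \cite[Part I, Theorem 1]{FM}.

Put $\mu_1=w\mu$ and $\mu_2=\sum_n2^{-n}(\gamma_n)_*\mu_1$, and let $X_1=\{d\mu_1/d\mu_2>0\}$. This set is $\mu$-conull. A $\mu$-null subset of $X_1$ is $\mu_2$-null, so its saturation is $\mu$-null. Apply \cite{FM} once more, to the relation restricted to $X_1$. The resulting automorphisms are nonsingular.
\end{proof}

From now on we replace $X$ by $X_1$. Null sets then have null saturations, and subfamilies of a Riesz sequence keep its bounds. Therefore, for any Duflo--Moore field,
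\begin{equation}\label{eq:ae}
\begin{gathered}
\A\text{ has Riesz rows with bounds }A,B\text{ if and only if, for a.e.\ }x,\\
\text{the rows indexed by }[x]\text{ are a Riesz sequence with bounds }A,B.
\end{gathered}
\end{equation}

Since $\pi_{\theta_kx}\cong\pi_x$ for all $x$, there is a measurable field of unitary intertwiners $U_k(x)\colon\H_{\theta_kx}\to\H_x$ \cite[\S IV.8]{T1}. Let $\delta_k=d(\mu\circ\theta_k)/d\mu$, and define
\begin{equation}\label{eq:uk}
(u_kf)(x)=\delta_k(x)^{1/2}\,U_k(x)f(\theta_kx) \qquad (f\in\H_\rho).
\end{equation}
Then $u_k$ is a unitary in $\N$, and $u_kcu_k^*=c\circ\theta_k$ for $c\in\D$. Finally, put
\[ X_k=\{x:\theta_kx\neq\theta_lx\text{ for all }l<k\}, \qquad v_k=1_{X_k}u_k. \]
For each $x$, the map $k\mapsto\theta_kx$ is a bijection from $\{k:x\in X_k\}$ onto $[x]$.

The following notion is a version of the bases of Pimsner and Popa \cite{PP}.

\begin{defn}
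A countable family $\{a_k\}_{k\in L}\subset\N$ is \emph{orthonormal} if $\E(a_ka_l^*)=0$ for $k\neq l$ and $\E(a_ka_k^*)=1_{Z_k}$ for a Borel set $Z_k$, called the \emph{support} of $a_k$. It is a \emph{basis} if, in addition, the finite sums $\sum c_ka_k$ with $c_k\in\D$ are $\Norm{\cdot}_\omega$-dense in $\N$.
\end{defn}

Note that $a_k=1_{Z_k}a_k$, because $\E$ is faithful.

\begin{lemma}\label{lem:basis}
The operators $v_k$ have the following properties.
\begin{enumerate}[(i)]
\item They are orthonormal with supports $X_k$, and the finite sums $\sum c_kv_k$ with $c_k\in\D$ are $\Norm{\cdot}_\omega$-dense in $\P$.
\item They can be extended to a basis $\{v_k\}\cup\{b_l\}$.
\item For every $f\in\H_\rho$ and a.e.\ $x\in X_k$,
\[ C_x(v_kf)(x)=U_k(x)\,C_{\theta_kx}f(\theta_kx), \]
and either side is defined if the other is.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Clearly $v_kv_k^*=1_{X_k}$. Moving $d$ to the left and to the right in $\E(v_kdv_l^*)$ gives
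\[ (d\circ\theta_k-d\circ\theta_l)\,\E(v_kv_l^*)=0. \]
The second factor is supported on $X_k\cap X_l$, where the first has no zeros if $k\neq l$. This proves orthonormality.

Let $u\in\N$ be a unitary normalizing $\D$. It induces a nonsingular automorphism $\theta$ of $X$, and it has the form \eqref{eq:uk} with $\theta$ in place of $\theta_k$ and some measurable field of unitaries in place of $U_k$. Since $u$ commutes with $\rho$, almost all of those unitaries are intertwiners. Hence $\theta x\in[x]$ a.e., and the sets $W_k=\{x\in X_k:\theta x=\theta_kx\}$ partition $X$ up to a null set. The operator $1_{W_k}uu_k^*$ commutes with $\D$, so it lies in $\D$. Thus $1_{W_k}u\in\D v_k$, and $\sum_{k\leq n}1_{W_k}u\to u$ in $\Norm{\cdot}_\omega$. The linear span of the normalizing unitaries is a $*$-algebra generating $\P$, so it is $\Norm{\cdot}_\omega$-dense in $\P$.

(ii) Choose a $\Norm{\cdot}_\omega$-dense sequence $(y_n)$ in $\N$, and let $z_n=y_n-\E_\P(y_n)$. Then $\E(z_nv_k^*)=\E(\E_\P(z_n)v_k^*)=0$. For a.e.\ $x$, the matrix $(\E(z_mz_n^*)(x))_{m,n}$ defines a semidefinite inner product on the formal linear combinations of the $z_n$. Apply the Gram--Schmidt process at each $x$, skipping the steps that produce a null vector. The $n$-th step gives $\sum_{m\leq n}\gamma_{n,m}(x)z_m$, with measurable coefficients, on the measurable set where it is not skipped. Partition that set into countably many Borel sets $Y$ on which the coefficients are bounded. Let $\{b_l\}$ consist of all the resulting operators $\sum_{m\leq n}1_Y\gamma_{n,m}z_m$.

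By construction, $\{v_k\}\cup\{b_l\}$ is orthonormal. For each $n$, there are sets $W$ increasing to a conull set such that $1_Wz_n$ is a finite sum $\sum c_lb_l$ with $c_l\in\D$. So $z_n$ is a limit of such sums. Together with (i), this shows that every $y_n$ is in the closed span, and we have a basis.

(iii) Both $U_k(x)C_{\theta_kx}U_k(x)^*$ and $C_x$ satisfy \eqref{eq:semi}, so the first equals $c(x)C_x$ for some $c(x)>0$. We must show that $c^2=\delta_k$ a.e. If $f$ is Bessel, then \eqref{eq:key} and \eqref{eq:equiv} give, for a.e.\ $x$,
\begin{align*}
\delta_k(x)\Norm{C_xU_k(x)f(\theta_kx)}^2&=\E(u_kS_fu_k^*)(x)=\E(S_f)(\theta_kx)\\
&=\Norm{C_{\theta_kx}f(\theta_kx)}^2=c(x)^2\Norm{C_xU_k(x)f(\theta_kx)}^2.
\end{align*}
These quantities are finite. For a.e.\ $x$, they are nonzero for at least one $f$ in a fixed countable dense set of Bessel vectors.
\end{proof}

\medskip

\section{Range functions and row duality} \label{sec:dual}

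We keep the assumptions of Section \ref{sec:norm} until the proof of Theorem \ref{thm:main}. Let $\{a_k\}_{k\in L}$ be a basis with supports $Z_k$, and put $L_x=\{k:x\in Z_k\}$. The \emph{rows of $\A$ at $x$} with respect to this basis are
\[ r_k(x)=\big(C_x(a_kf_j)(x)\big)_{j\in I} \qquad (k\in L_x). \]

Let $\K$ be the completion of $\N$ for the inner product $\langle a,b\rangle=\omega(ab^*)$. The map $\sum c_ka_k\mapsto(c_k(x))_{k\in L_x}$ identifies $\K$ with $\int^\oplus\ell^2(L_x)\,w(x)\,d\mu(x)$, and it turns left multiplication by $\D$ into the diagonal algebra. Right multiplication by $T\in\N$ is bounded on $\K$ and commutes with that algebra, so it is given by a field of operators $\Gamma_x(T)$ on $\ell^2(L_x)$. Right multiplication is an injective $*$-antihomomorphism of $\N$. Therefore $\Gamma_x$ sends a projection to a projection for a.e.\ $x$, and
\begin{equation}\label{eq:order}
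T\geq0 \iff \Gamma_x(T)\geq0\text{ for a.e.\ }x.
\end{equation}
If $c=(c_k)_{k\in L}$ is a finitely supported sequence of scalars and $a=\sum c_ka_k$, then
\begin{equation}\label{eq:Gamma}
\langle\Gamma_x(T)c,c\rangle_{\ell^2(L_x)}=\E(aTa^*)(x) \qquad\text{for a.e.\ }x.
\end{equation}
Indeed, both sides integrate to $\omega(1_YaTa^*1_Y)$ against $1_Yw\,d\mu$.

To a closed invariant subspace $V\subset\H_\rho$, with projection $p\in\N$, we attach the \emph{range function}
\[ J_V(x)=\ran\Gamma_x(p)\subset\ell^2(L_x). \]
The next theorem extends the criterion for frames in invariant subspaces given in \cite[Theorem 6.6]{I}.

\begin{theorem}\label{thm:range}
Let $\A\subset V$ be countable, and let $0<A\leq B<\infty$. The following are equivalent.
\begin{enumerate}[(i)]
\item $E(\A)$ is a frame for $V$ with bounds $A,B$.
\item For a.e.\ $x$, the rows $r_k(x)$ are defined and form a Bessel sequence in $\H_x^{\oplus I}$ with bound $B$, and
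\[ \Big\Vert\sum_{k\in L_x}c_kr_k(x)\Big\Vert^2\geq A\sum_{k\in L_x}|c_k|^2 \qquad (c\in J_V(x)). \]
\end{enumerate}
In particular, $E(\A)$ is a frame for $\H_\rho$ with bounds $A,B$ if and only if $\{r_k(x)\}_{k\in L_x}$ is a Riesz sequence with bounds $A,B$ for a.e.\ $x$.
\end{theorem}

\begin{proof}
Let $S_n$ be the truncated frame operators of $\A$. By \eqref{eq:key} and \eqref{eq:Gamma}, there is one null set outside of which
\begin{equation}\label{eq:gram}
\sum_{j\in I}\Big\Vert C_x\sum_{k\in L_x}c_k(a_kf_j)(x)\Big\Vert^2=\sup_n\langle\Gamma_x(S_n)c,c\rangle
\end{equation}
for all finitely supported $c$ with entries in $\mathbb{Q}+i\mathbb{Q}$. If the left side is finite whenever $c$ is a coordinate vector, then the rows are defined and lie in $\H_x^{\oplus I}$, and the left side equals $\Vert\sum c_kr_k(x)\Vert^2$.

Since $\A\subset V$, we have $s_\A(g)=s_\A(pg)$. So the upper frame inequality on $V$ holds if and only if $S_n\leq B$ for all $n$. By \eqref{eq:order} and \eqref{eq:gram}, this happens if and only if the rows are a Bessel sequence with bound $B$ for a.e.\ $x$.

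Assume this is so, and let $S=S_\A$. By continuity, \eqref{eq:gram} gives
\[ \Big\Vert\sum_{k\in L_x}c_kr_k(x)\Big\Vert^2=\langle\Gamma_x(S)c,c\rangle \qquad (c\in\ell^2(L_x)) \]
for a.e.\ $x$. The lower frame inequality on $V$ says that $p(S-A)p\geq0$. By \eqref{eq:order}, this is equivalent to $\Gamma_x(p)(\Gamma_x(S)-A)\Gamma_x(p)\geq0$ for a.e.\ $x$, which is the inequality in (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(i)$\implies$(ii). Take the field from Proposition \ref{prop:DM}. Since $\P=\N$, Lemma \ref{lem:basis}(i) shows that $\{v_k\}$ is a basis. By Lemma \ref{lem:basis}(iii), for a.e.\ $x$ the rows at $x$ with respect to this basis are the vectors $(C_yf_j(y))_{j\in I}$, $y\in[x]$, carried to $\H_x^{\oplus I}$ by unitary intertwiners. Now apply Theorem \ref{thm:range} and \eqref{eq:ae}.

(ii)$\implies$(iii) is immediate.

(iii)$\implies$(i). Let $(C_x')$ be a field as in (iii), and let $\A_0=\{f_j\}_{j\in I}$ generate a Parseval frame. Then $\A_0$ has Riesz rows with some bounds $A,B$, so
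\[ A\leq\sum_{j\in I}\Norm{C_x'f_j(x)}^2\leq B \qquad\text{for a.e.\ }x. \]
By Lemma \ref{lem:exp}, there is an expectation $\E\colon\N\to\D$, and Section \ref{sec:norm} applies. Let $(C_x)$ be the field from Proposition \ref{prop:DM}, and write $C_x'=\kappa(x)C_x$. By \eqref{eq:key}, $\sum_j\Norm{C_xf_j(x)}^2=1$ a.e. Hence
\begin{equation}\label{eq:kappa}
A\leq\kappa(x)^2\leq B \qquad\text{for a.e.\ }x.
\end{equation}

Suppose that $\P\neq\N$. Choose a self-adjoint $b\in\N\setminus\P$, and let $h$ be a real multiple of $b-\E_\P(b)$ whose spectrum has minimum $-1$. The family $\A=(1+h)^{1/2}\A_0$ has frame operator $1+h$, which is not invertible. So $E(\A)$ is not a frame.

On the other hand, $\E(aha^*)=\E(a\E_\P(h)a^*)=0$ for all $a\in\P$. Take $a=\sum c_kv_k$, with finitely many nonzero coefficients in $\mathbb{Q}+i\mathbb{Q}$, in \eqref{eq:key}. The right side becomes
\[ \E(a(1+h)a^*)(x)=\E(aa^*)(x)=\sum_{k:\,x\in X_k}|c_k|^2. \]
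By Lemma \ref{lem:basis}(iii), this means that for a.e.\ $x$ the rows of $\A$ indexed by $[x]$ and formed with $(C_y)$ are orthonormal. By \eqref{eq:kappa}, those formed with $(C_y')$ are orthogonal, with squared norms in $[A,B]$. Thus $\A$ has Riesz rows, contradicting (iii). We conclude that $\P=\N$.

Finally, if $(C_x')$ satisfies (ii), we may take $A=B=1$ in \eqref{eq:kappa}. This gives the uniqueness statement.
\end{proof}

\medskip

\section{Existence of decompositions} \label{sec:groups}

\subsection{Groups with and without row duality}

By Theorem \ref{thm:main}, a square integrable representation has a decomposition with row duality if and only if its commutant has a Cartan subalgebra. The positive half of Theorem \ref{thm:groups} rests on the following known consequence of the classification of injective factors.

\begin{lemma}\label{lem:inj}
Every injective von Neumann algebra with separable predual has a Cartan subalgebra.
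\end{lemma}

\begin{proof}
By Connes \cite{C2} and Haagerup \cite{H}, every injective factor with separable predual is the crossed product of an abelian algebra by a free ergodic action of a countable group. So it has a Cartan subalgebra.

In general, take the central decomposition $\int^\oplus\N_z\,d\nu(z)$, with $\nu$ a probability measure. Almost every $\N_z$ is injective \cite[\S 6]{C2}, and after partitioning the base we may assume they act on one Hilbert space. A Cartan subalgebra $\B$ of $\N_z$ can be recorded by a self-adjoint contraction generating it, a sequence of unitaries $u_n$, and a density operator. The requirements are that the density operator define a faithful state on $\N_z$ whose centralizer contains $\B$, that $\B'\cap\N_z=\B$, that $u_n\B u_n^*=\B$ for all $n$, and that the $u_n$ generate $\N_z$. These are Borel conditions, since generation, commutants, and intersections are Borel operations on von Neumann algebras \cite[\S IV.8]{T1}. The Jankov--von Neumann theorem gives a measurable choice of such data.

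The algebra $\int^\oplus\B_z\,d\nu(z)$ is maximal abelian. It lies in the centralizer of the integrated state, so it has an expectation. It is normalized by the central unitaries and by the integrals of the $u_n$, and these generate the whole algebra.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:groups}]
(i) If $G/G^0$ is amenable, every unitary representation of $G$ generates an injective von Neumann algebra. Algebras of type I are injective as well, and injectivity passes to commutants. For these facts, see \cite[\S 6]{C2}. Now apply Lemma \ref{lem:inj} to $\N$.

(ii) The II$_1$ factor $M=\lambda(G)'\cong\lambda(G)''$ has no Cartan subalgebra. This is due to Voiculescu \cite{V} for free groups, and to Chifan and Sinclair \cite{CS} for the hyperbolic groups in the statement. By Lemma \ref{lem:sq}, $\N$ is a nonzero corner of $M\bar\otimes B(\ell^2)$, so $\N\bar\otimes B(\ell^2)\cong M\bar\otimes B(\ell^2)$.

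Suppose $\N$ has a Cartan subalgebra $\D$. Then $\B=\D\bar\otimes\ell^\infty$ is a Cartan subalgebra of $M\bar\otimes B(\ell^2)$. Choose a faithful normal state that factors through the expectation onto $\B$. Its density with respect to the trace commutes with $\B$, so its spectral projections lie in $\B$. Those for the intervals $(\epsilon,\infty)$ have finite trace and increase to $1$ as $\epsilon\to0$. Since $\B$ has no minimal projections, it therefore contains a projection $e$ of trace one. Then $\B e$ is a Cartan subalgebra of $e(M\bar\otimes B(\ell^2))e\cong M$, which is a contradiction.
\end{proof}

\subsection{Arbitrary groups}

For Theorem \ref{thm:all}, we need a maximal abelian subalgebra of $\N$ that has an expectation. In an abstract factor of type III$_1$, the existence of such a subalgebra is equivalent to the triviality of Connes' bicentralizer \cite{H}. In our situation one can be found by induction from an almost connected subgroup. We begin with a fact from Connes' theory of almost periodic states \cite{C1}.

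\begin{lemma}\label{lem:ap}
Let $\phi$ be a faithful normal state on a von Neumann algebra $\Q$, and suppose its modular operator has an orthonormal basis of eigenvectors. Then every maximal abelian subalgebra $\B$ of the centralizer $\Q_\phi$ is maximal abelian in $\Q$.
\end{lemma}

\begin{proof}
Let $v$ be the GNS vector and $\Delta_\phi$ the modular operator. The algebra $\mathcal{R}=\B'\cap\Q$ is invariant under $\sigma^\phi$. Given $b\in\mathcal{R}$ and $\kappa>0$, let $c\in\mathcal{R}$ be a weak limit point of $\frac1T\int_0^T\kappa^{-is}\sigma_s^\phi(b)\,ds$ as $T\to\infty$. By the mean ergodic theorem, $cv$ is the projection of $bv$ onto the $\kappa$-eigenspace of $\Delta_\phi$. In particular, $\sigma_s^\phi(c)=\kappa^{is}c$.

The operators $c^*c$ and $cc^*$ thus lie in $\mathcal{R}\cap\Q_\phi=\B$, so they commute with $c$ and $c^*$. Hence $(c^*c)^2=(c^*c)(cc^*)=(cc^*)^2$, and $c^*c=cc^*$. But
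\[ \phi(cc^*)=\Vert\Delta_\phi^{1/2}cv\Vert^2=\kappa\,\phi(c^*c), \]
so $c=0$ unless $\kappa=1$. It follows that $bv$ is fixed by $\Delta_\phi$, and $b\in\mathcal{R}\cap\Q_\phi=\B$.
\end{proof}

By van Dantzig's theorem, there is an open subgroup $U\subset G$ with $U/G^0$ compact. For each $s\in G$, the subgroup $U\cap sUs^{-1}$ has finite index in both $U$ and $sUs^{-1}$. If $\sigma$ is a representation of $U$, the induced representation $\tau=\operatorname{Ind}_U^G\sigma$ acts on $\bigoplus_{tU\in G/U}\tau(t)\H_\sigma$.

\begin{lemma}\label{lem:hecke}
Let $\sigma$ be irreducible, let $\Q=\tau(G)'$, and let $\phi(b)$ be the scalar obtained by compressing $b\in\Q$ to $\H_\sigma$. Then $\phi$ is a faithful normal state, and its modular operator has an orthonormal basis of eigenvectors.
\end{lemma}

\begin{proof}
The compression commutes with $\sigma$, so it is indeed a scalar. Any unit vector $v\in\H_\sigma$ is cyclic for $\tau$, and hence separating for $\Q$. Thus $\phi(b)=\langle bv,v\rangle$ is faithful, with GNS space $\overline{\Q v}$.

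Write $b\in\Q$ as a block matrix $(b_{sU,tU})$. For a double coset $D\in U\backslash G/U$, let $b_D$ be the matrix that keeps the blocks with $t^{-1}s\in D$ and has zeros elsewhere. Both $D$ and $D^{-1}$ are finite unions of left cosets. So the number of nonzero blocks in each row and column is bounded, and $b_D$ is a bounded operator. It belongs to $\Q$, and
\[ (b_D)^*=(b^*)_{D^{-1}}, \qquad bv=\sum_Db_Dv. \]
With $\Q_D=\{b_D:b\in\Q\}$, we obtain an orthogonal decomposition $\overline{\Q v}=\bigoplus_D\Q_Dv$, once we know that the summands are closed.

In fact they are finite dimensional. If $D=UsU$, an element of $\Q_D$ is determined by the single block $b_{sU,U}$, which intertwines the actions of $U\cap sUs^{-1}$ on $\H_\sigma$ and $\tau(s)\H_\sigma$. Each action is the restriction of an irreducible representation to a subgroup of some finite index $n$. Such a restriction is a sum of at most $n$ irreducibles: the $n$ conjugates of a nonzero invariant projection add up to a scalar, that scalar is at least one, and for the identity it is $n$. Hence $\dim\Q_D<\infty$.

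Let $e_D$ be the projection onto $\Q_Dv$, and let $F$ be the closure of $bv\mapsto b^*v$. For $\eta\in\Q_Dv$ and $b\in\Q$,
\[ \langle F\eta,Fbv\rangle=\langle F\eta,e_{D^{-1}}Fbv\rangle=\langle F\eta,Fe_Dbv\rangle. \]
The right side is a bounded functional of $bv$ that depends only on $e_Dbv$. So $\eta$ is in the domain of the modular operator $F^*F$, and $F^*F\eta\in\Q_Dv$. Diagonalizing $F^*F$ on each $\Q_Dv$ completes the proof.
\end{proof}

\begin{prop}\label{prop:masa}
If $\rho$ is square integrable, then $\rho(G)'$ has a maximal abelian subalgebra with an expectation.
\end{prop}

\begin{proof}
First let $\rho=\lambda$. Write $\lambda_U$ for the regular representation of $U$, so that $\lambda=\operatorname{Ind}_U^G\lambda_U$. Induction embeds $\lambda_U(U)'$ in $\N$, and compression to $L^2(U)$ is an expectation onto the image; it is faithful because $L^2(U)$ is cyclic for $\lambda$. Since $U$ is almost connected, $\lambda_U(U)'$ is injective, and Lemma \ref{lem:inj} gives it a Cartan subalgebra $\D_0=L^\infty(Z,\nu)$, with $\nu$ a probability measure. Compose the expectations $\N\to\lambda_U(U)'\to\D_0$ with $\nu$. This gives a faithful normal state $\phi$ on $\N$ with $\D_0\subset\N_\phi$.

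Let $\D$ be a maximal abelian subalgebra of $\N_\phi$ containing $\D_0$. By Takesaki's theorem, there is an expectation $\N\to\D$. We claim that $\D$ is maximal abelian in $\N$. It suffices to show that it is maximal abelian in $\Q=\D_0'\cap\N$. The algebra $\Q$ is invariant under $\sigma^\phi$, so the centralizer of $\phi|_\Q$ is $\Q\cap\N_\phi$, and $\D$ is maximal abelian there.

Decompose $\lambda_U=\int^\oplus\sigma_z\,d\nu(z)$ over $\D_0$, with each $\sigma_z$ irreducible. Then $\lambda=\int^\oplus\operatorname{Ind}_U^G\sigma_z\,d\nu(z)$, and
\[ (\Q,\phi|_\Q)=\int_Z^\oplus(\Q_z,\phi_z)\,d\nu(z), \]
where $(\Q_z,\phi_z)$ is the pair attached to $\sigma_z$ in Lemma \ref{lem:hecke}. Modular groups and relative commutants are computed fiberwise (\cite[\S VIII.4]{T2}, \cite[\S IV.8]{T1}). Hence $\D=\int^\oplus\D_z\,d\nu(z)$, with $\D_z$ maximal abelian in the centralizer of $\phi_z$ for a.e.\ $z$. By Lemmas \ref{lem:ap} and \ref{lem:hecke}, $\D_z$ is maximal abelian in $\Q_z$ for a.e.\ $z$. This proves the claim.

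For general $\rho$, Lemma \ref{lem:sq} shows that $\N$ is a corner of $\lambda(G)'\bar\otimes B(\ell^2)$. Split $\N$ into its type III and semifinite summands. In a type III algebra with separable predual, projections with the same central support are equivalent. So the first summand is isomorphic to a direct summand of $\lambda(G)'$, and the case just treated applies. In the second summand, fix a faithful normal semifinite trace and a partition of the identity into projections of finite trace. The trace is semifinite on any maximal abelian subalgebra containing these projections, so that subalgebra has an expectation. The direct sum of the two subalgebras is the one we want.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Decompose $\rho$ over the subalgebra from Proposition \ref{prop:masa}, and discard a null set as in Lemma \ref{lem:classes}. Take the field from Proposition \ref{prop:DM} and the basis $\{v_k\}\cup\{b_l\}$ from Lemma \ref{lem:basis}(ii). Let $Y_l$ be the support of $b_l$. By Lemma \ref{lem:basis}(iii), for a.e.\ $x$ the rows of $\A$ at $x$ with respect to this basis are exactly those listed in the statement. Theorem \ref{thm:range} finishes the proof.
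\end{proof}

\end{document}
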